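\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gp}[1]{\langle #1 \rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GF}{\mathrm{GF}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Deciding virtual solvability in Cremona groups]
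{Algorithms for virtual solvability in Cremona groups of arbitrary
dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Virtual solvability is shown to be decidable for finitely generated
groups of birational transformations of algebraic varieties in
characteristic zero, in every dimension. Solvability is decidable too.
For a solvable-by-finite group, the solvable radical and its derived
length can be computed. The main tool is a polylogarithmic chain
condition on iterated centralizers.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tits \cite{Tits}, a finitely generated linear group with
no non-abelian free subgroup is solvable-by-finite. Recognizing the
solvable-by-finite groups is the starting point of computation with
infinite matrix groups. Many other questions about such groups,
torsion-freeness for instance \cite{DR}, are undecidable.

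Algorithms that recognize virtual solvability over $\Q$ are due to Beals
\cite{Beals} and to Assmann and Eick \cite{AE}. Detinko, Flannery, and
O'Brien \cite{DFO} settled the problem over all fields of characteristic
zero, and in positive characteristic greater than the matrix degree.
They pass to a congruence subgroup of finite index, and then work in its
enveloping algebra, which has finite dimension.

The natural non-linear extension of a general linear group is the
Cremona group of birational transformations of projective space. The
Tits alternative holds for the plane Cremona group \cite{Cantat,Urech},
whose solvable subgroups are well understood \cite{Urech,FH}. In
arbitrary dimension, there are bounds on the virtual derived length of
nilpotent groups of automorphisms \cite{Abboud} and of polycyclic groups
of birational maps \cite{Golota}, and the word problem is decidable
\cite{Cornulier}. We know of no earlier algorithm that decides even
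whether finitely many polynomial automorphisms of affine space generate
a metabelian group.

Here we remove linearity from the characteristic zero decidability
theorem of \cite{DFO}.

\begin{theorem}\label{main}
There is an algorithm that accepts a finitely generated field $\F$ of
characteristic zero and a finite set $S$ of automorphisms of $\F$, and
decides whether $G=\gp{S}$ is solvable-by-finite. If it is, then the
algorithm returns generators, the index, and the derived length of the
solvable radical of $G$. In particular, solvability of $G$ is decidable.
\end{theorem}

Finitely many birational transformations of an irreducible variety
$\mathcal X$ are defined over a finitely generated field $\mathbb K$,
and the group that they generate acts faithfully on
$\F=\mathbb K(\mathcal X)$. So Theorem~\ref{main} covers all Cremona
groups and all automorphism groups of irreducible varieties in
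characteristic zero. It also covers linear and semilinear groups. Even a
solvable input group need not be linear: an example \cite{Nonlinear} is
generated by $(x+1,y)$, $(x,y+1)$, and $(x,xy)$.

Both ingredients of the linear algorithm are missing in this setting.
Birational maps have poles, so reduction modulo a prime does not give an
action on a finite set. There is also no finite-dimensional algebra in
which the construction of a normal closure must stop. In place of a
finite congruence image, we use a finite set that is almost invariant in
an infinite $G$-set and whose point stabilizers consist of $p$-adic
analytic transformations. This combines the point counting in
Cornulier's proof of soficity \cite{Cornulier} with the $p$-adic method
of Bass and Lubotzky \cite{BL}, Bell \cite{Bell}, Poonen \cite{Poonen},
and Cantat and Xie \cite{CX}. In place of the enveloping algebra, we
prove a chain condition (Theorem~\ref{chain}): chains of centralizers
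that are visible in the ball of radius $\ell$ have length
polylogarithmic in $\ell$, both in $G$ and in its quotients by iterated
centralizers. Consequently, a long word witnessing that $G^{(m)}\neq 1$
can always be replaced by a much shorter one.

Section~\ref{Congruence} constructs the congruence subgroups and their
Lie algebras. Section~\ref{Length} contains the chain condition, and a
test for derived length at most $m$. In Section~\ref{Solvability} we
compute a bound on the derived length of a solvable input group, and in
Section~\ref{Virtual} a bound on the index of the solvable radical of a
solvable-by-finite one. We close with comments on the scope of the
results.

\section{Congruence subgroups of birational groups}\label{Congruence}

Throughout, $\F=\Q(x_1,\ldots,x_n)(\theta)$, where the $x_i$ are
algebraically independent and the minimal polynomial $\Phi$ of $\theta$
is monic of degree $d$ with coefficients in $\Z[x]=\Z[x_1,\ldots,x_n]$.
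The field is specified by $\Phi$, and an automorphism by the images of
the $x_i$ and $\theta$. Thus we can multiply and compare automorphisms,
and invert them by search. We may assume that $n\geq 1$, by adjoining a
fixed variable if necessary.

Let $G=\gp{S}\leq \Aut(\F)$, where $S=S^{-1}$ is finite. Write $|g|$ for
the word length of $g\in G$, and $B_r=\{g\in G : |g|\leq r\}$ for real
$r$. Our conventions are $a^g=g^{-1}ag$, $[a,b]=a^{-1}a^b$, and
$X^Y=\{a^g : a\in X,\ g\in Y\}$. Real logarithms are to base $2$.

The letter $\ell$ always denotes an integer at least $4$. A constant is
\emph{computable} if it can be computed from $\F$, $S$, and any
parameters $k,m,e$ in the statement at hand; it never depends on $\ell$.
A quantity is \emph{small} if it is at most $(\log\ell)^c$ for a
computable $c$. We say that $\ell$ is \emph{large} if it exceeds a
suitable computable bound. Sums and products of boundedly many small
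quantities are small. Moreover, for computable $c\geq 1$,
\begin{equation}\label{bootstrap}
0\leq h\leq \big(\log (c\ell+ch)\big)^c \quad\Longrightarrow\quad
h \text{ is small}.
\end{equation}
This is clear if $h\leq \ell$. Otherwise $h\leq(\log 2ch)^c$, which
bounds $h$ computably.

\subsection{Construction of congruence subgroups}

Let $q$ be a power of an odd prime $p$, and let $\cO$ be the unramified
extension of the $p$-adic integers with residue field $\GF(q)$. Put
$\Lambda=\cO[[z_1,\ldots,z_n]]$, with maximal ideal
$\fm=(p,z_1,\ldots,z_n)$. A \emph{coordinate system} is an $n$-tuple in
$\fm$ whose Jacobian determinant with respect to the $z_i$ is a unit.
The group $\cA$ of $\cO$-algebra automorphisms of $\Lambda$ acts
regularly on the set of coordinate systems. Denote by $\cU=\cU_q$ the
kernel of the action of $\cA$ on $\Lambda/\fm^3$. Then
$|\cA:\cU|\leq q^{n\binom{n+3}{2}}$.

\begin{proposition}\label{model}
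There is a computable $\kappa$ with the following property. For each
$\ell$ there are a right $G$-set $\Omega$, a non-empty finite subset
$V\subseteq\Omega$, and an odd prime power $q$ such that
\begin{itemize}
\item[{\rm (i)}] $|V|\leq \ell^{\kappa}$;
\item[{\rm (ii)}] $|Vg\setminus V|\leq |g|\,\ell^{-4}|V|$ for all
$g\in G$;
\item[{\rm (iii)}] the stabilizer $G_\omega$ of each $\omega\in V$
embeds in $\cU_q$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Delta\in\Z[x]$ be the discriminant of $\Phi$, and put
$R=\Z[x,\theta,1/\Delta]$. Compute a non-zero $\mu\in\Z[x]$ such that,
for every $s\in S$, the ring $R[1/\mu]$ contains $s(R)$, the Jacobian
$\det(\partial s(x_i)/\partial x_j)$, and the inverse of this Jacobian.
Fix an odd prime $p$ modulo which $\mu\Delta$ is non-zero, and let $q$
be a power of $p^{d!}$.

A \emph{chart} is a ring homomorphism $\iota:R\to\Lambda$ such that
$\det(\partial\iota(x_i)/\partial z_j)$ is a unit. Its \emph{centre} is
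the induced homomorphism $R\to\GF(q)$. Given a homomorphism
$R\to\GF(q)$, lift the images of the $x_i$ to $\tau_i\in\cO$. By
Hensel's lemma, $\iota\mapsto(\iota(x_i)-\tau_i)_i$ is a bijection from
the charts with this centre to the coordinate systems. So these charts
form one regular $\cA$-orbit. Each chart is injective on $\Z[x]$, and
hence on the domain $R$, which is algebraic over $\Z[x]$. It therefore
extends to an embedding of $\F$ in the field of fractions of $\Lambda$.

By composition, $\cU$ acts on the left and $G$ acts on the right on the
set of all embeddings of $\F$ in this field. Let $\Omega$ be the set of
$\cU$-orbits, and let $V$ be the set of $\cU$-orbits of charts. If $g$
fixes $\omega=\cU\iota\in V$, then $\iota g=u_g\iota$ for a unique
$u_g\in\cU$, and $g\mapsto u_g$ is an injective homomorphism. This
proves (iii).

The homomorphisms $R\to\GF(q)$ are the $\GF(q)$-points of the
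hypersurface $\Phi=0$ at which $\Delta\neq0$. There are at most $dq^n$
of them, and $\mu$ vanishes at no more than $d\deg(\mu)q^{n-1}$ of them.
The absolutely irreducible factors of $\Phi$ modulo $p$ are defined over
$\GF(p^{d!})$. So the Lang--Weil estimate, with the explicit constants
of \cite{CM}, shows that there are at least $q^n/2$ homomorphisms once
$q$ exceeds a computable bound.

If $\mu$ does not vanish at the centre of $\iota$, then $\iota(\mu)$ is
a unit, and the chain rule shows that $\iota s$ is a chart for each
$s\in S$. Every centre accounts for exactly $|\cA:\cU|$ elements of $V$.
Thus
\[
|Vs\setminus V|\leq \frac{2d\deg(\mu)}{q}\,|V|
\qquad\text{and}\qquad |V|\leq dq^{\,n+n\binom{n+3}{2}}.
\]
Take the least admissible $q$ that is at least $2d\deg(\mu)\ell^4$. Then
(i) holds with computable $\kappa$, and (ii) follows from
$|Vgh\setminus V|\leq|Vg\setminus V|+|Vh\setminus V|$.
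\end{proof}

We call the groups $G_\omega$, $\omega\in V$, \emph{congruence
subgroups}. They are not claimed to have finite index in $G$. The
algorithms never construct them; only the constant $\kappa$ is computed.

\subsection{Lie algebras of congruence subgroups}

Let $\T$ be the $p$-adic completion of $\cO[y_1,\ldots,y_n]$. Setting
$z_i=py_i$ embeds $\Lambda$ in $\T$, with $\fm\subseteq p\T$. Each
$u\in\cU$ extends uniquely to a continuous $\cO$-algebra automorphism of
$\T$, and this is congruent to the identity modulo $p^2$. Hence
\[
\Log u=\sum_{j\geq1}(-1)^{j+1}\frac{(u-1)^j}{j}
=\lim_{j\to\infty}\frac{u^{p^j}-1}{p^j}
\]
is a derivation of $\T$ of operator norm at most $p^{-2}$ (cf.\
\cite{Poonen,CX}). It lies in
$\fd=\bigoplus_{i}\T[1/p]\,\partial/\partial y_i$, a Banach Lie algebra
over $\Q_p$ in which $\|[v,w]\|\leq\|v\|\|w\|$.

For a finite set $W$, define $\Log:\cU^W\to\fd^W$ componentwise. This
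map is injective, and $\Log(gh)$ is given by the Campbell--Hausdorff
series \cite[Chapter II, \S8]{Bourbaki}. If $J\leq\cU^W$ then $L(J)$
denotes the closure of the $\Q_p$-span of $\Log J$.

\begin{lemma}\label{lie}
Let $J\leq\cU^W$.
\begin{itemize}
\item[{\rm (i)}] If $P,Q\leq J$ then $[L(P),L(Q)]\subseteq L([P,Q])$.
Thus $L(J)$ is a Lie algebra, and $L(P)$ is an ideal if $P\unlhd J$. If
$|J:P|$ is finite then $L(P)=L(J)$.
\item[{\rm (ii)}] If $\fa$ is a closed ideal of $L(J)$, then
$J(\fa):=\{g\in J:\Log g\in\fa\}$ is a normal subgroup of $J$. For
$g,h\in J$,
\[
g^{-1}h\in J(\fa)\Leftrightarrow \Log g-\Log h\in\fa,\qquad
[g,h]\in J(\fa)\Leftrightarrow[\Log g,\Log h]\in\fa .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use the formulas $\Log g^j=j\Log g$ and
$[\Log g,\Log h]=\lim_j p^{-2j}\Log[g^{p^j},h^{p^j}]$.

(ii) The ball of radius $p^{-2}$ in the Banach Lie algebra $L(J)/\fa$ is
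a group under the Campbell--Hausdorff series, and
$g\mapsto\Log g+\fa$ is a homomorphism into it with kernel $J(\fa)$. In
this group, conjugation by $v$ is $\exp(\pm\ad v)$. Since
$\exp(\ad v)-1$ is the product of $\ad v$ and an invertible operator,
$v$ and $w$ commute in the group if and only if their Lie bracket is
zero.
\end{proof}

The next result plays the part of the theorem of Wehrfritz used in
\cite[Section 2]{DFO}.

\begin{corollary}\label{twon}
Every solvable-by-finite subgroup $J$ of $\cU$ is solvable of derived
length at most $2n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lie} (i), $L(J)$ is solvable. In characteristic zero, a
solvable Lie algebra of derivations of a domain, of rank at most $n$
over the field of fractions, has derived length at most $2n$
\cite[Theorem 2]{MP} (see also \cite{MR}). Let $\fa_i$ be the closure of
the $i$th derived algebra of $L(J)$. Then $\fa_{2n}=0$, and
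$J^{(i)}\leq J(\fa_i)$ by Lemma~\ref{lie} (ii) and induction.
\end{proof}

An element $v\in\fd^W$ has $n|W|$ coefficients in $\T[1/p]$. Its
\emph{$k$-jet} is the vector of all their partial derivatives of order
at most $k$; this has $n|W|\binom{n+k}{n}$ entries. An \emph{operator of
order $k$} is a map $\fd^W\to\T[1/p]$ given by a $\T[1/p]$-linear form
in the $k$-jet. An ideal of $L(J)$ \emph{has order $k$} if it is the
common kernel in $L(J)$ of a set of operators of order $k$. Such ideals
are closed, and intersections of them have order $k$. If $\Theta$ is an
operator of order $k$ and $w\in\fd^W$, then $v\mapsto\Theta([v,w])$ is
an operator of order $k+1$.

Let $N$ be a normal subgroup of a group. A \emph{ladder of size $h$
modulo $N$} is a sequence of pairs of elements
$(a_1,b_1),\ldots,(a_h,b_h)$ such that
\[
[a_i,b_j]\in N\ \text{ for } i<j,\qquad [a_i,b_i]\notin N\ \text{ for
all } i.
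\]
Ladders record strictly descending chains of centralizers, and are
familiar from stable group theory \cite{BaSa}.

\begin{lemma}\label{localladder}
Let $J\leq\cU^W$, and let $\fa$ be an ideal of $L(J)$ of order $k$. Then
each ladder in $J$ modulo $J(\fa)$ has size at most
$n|W|\binom{n+k+1}{n}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lie} (ii), for each $j$ there is an operator $\Theta_j$ of
order $k$ that vanishes on $\fa$ but not at $[\Log a_j,\Log b_j]$. The
operator $v\mapsto\Theta_j([v,\Log b_j])$ vanishes at $\Log a_i$ for
$i<j$, and not at $\Log a_j$. So the $(k+1)$-jets of the $\Log a_i$ are
linearly independent over the field of fractions of $\T$.
\end{proof}

A \emph{coordinate map} $\fd^{W'}\to\fd^W$ is the Lie homomorphism
$v\mapsto(v_{f(w)})_{w\in W}$ induced by a function $f:W\to W'$.

\begin{lemma}\label{equalizer}
Let $L=L(J)$ and $L'=L(J')$, where $J\leq\cU^W$ and $J'\leq\cU^{W'}$.
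Suppose that $\phi,\psi$ are coordinate maps taking $L'$ into $L$, and
that $\fa$ is an ideal of $L$ of order $k$. Then the largest ideal of
$L'$ on which $\phi\equiv\psi$ modulo $\fa$ has order $k+1$.
\end{lemma}

\begin{proof}
Let $E$ be the least subspace of $L$ that contains $(\phi-\psi)L'$ and
is stable under $\ad\phi(L')$. The set
\[
\fb=\{v\in L' : (\phi-\psi)v\in\fa\ \text{ and }\ [\phi v,E]\subseteq\fa\}
\]
is a common kernel of operators of order $k+1$. If $v,w\in L'$ and
$(\phi-\psi)v\in\fa$, then
\begin{equation}\label{difference}
(\phi-\psi)[v,w]\equiv[\phi v,(\phi-\psi)w]\pmod{\fa}.
\end{equation}
By the Jacobi identity, the condition $[\phi v,E]\subseteq\fa$ defines
an ideal of $L'$. Together with \eqref{difference}, this shows that
$\fb$ is an ideal.

Let $\fb'$ be any ideal of $L'$ on which $\phi\equiv\psi$ modulo $\fa$.
The subspace $\{w\in L:[\phi(\fb'),w]\subseteq\fa\}$ contains
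$(\phi-\psi)L'$ by \eqref{difference}, and is stable under
$\ad\phi(L')$ by the Jacobi identity. So it contains $E$, and
$\fb'\subseteq\fb$.
\end{proof}

\section{Testing derived length}\label{Length}

\subsection{Iterated centralizers}

For $N\unlhd G$ and $X\subseteq G$, put
\[
C(X;N)=\{g\in G : [g,a]\in N\text{ for all }a\in X^G\}.
\]
This is the preimage in $G$ of the centralizer of $\gp{X^G}N/N$ in
$G/N$, so it is normal. Note the symmetry
\begin{equation}\label{symmetry}
Z\subseteq C(X;N)\iff X\subseteq C(Z;N).
\end{equation}
We say that $N$ is a \emph{$(k,\ell)$-centralizer} if $N=N_k$, where
$N_0=1$ and $N_i=C(X_i;N_{i-1})$ for some subsets
$X_1,\ldots,X_k$ of $B_\ell$. It is then a $(k,\ell')$-centralizer for
all $\ell'\geq\ell$.

\begin{theorem}\label{chain}
For each $k\geq0$ there is a computable integer $c_k\geq 1$ such that
the following hold for all $\ell$ and all $(k,\ell)$-centralizers $N$,
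with $\lambda=(\log\ell)^{c_k}$.
\begin{itemize}
\item[{\rm (i)}] Each ladder in $B_\ell$ modulo $N$ has size at most
$\lambda$.
\item[{\rm (ii)}] For each $X\subseteq B_\ell$ there is
$U\subseteq X^{B_\lambda}$ with $|U|\leq\lambda$, such that
$g\in B_\ell$ lies in $C(X;N)$ if and only if $[g,u]\in N$ for all
$u\in U$.
\end{itemize}
\end{theorem}

We call $U$ a \emph{test set} for $C(X;N)$ on $B_\ell$.

\begin{proof}
We show that (i) for $k$ implies (ii) for $k$, after increasing $c_k$,
and that (ii) for $0,\ldots,k-1$ implies (i) for $k$.

\medskip

\emph{Step 1: test sets.} Assume (i) for $k$ and all $\ell$. Let
$a\in B_\ell\setminus C(X;N)$. Choose $b\in X$ and $g\in G$ such that
$[b^g,a]\notin N$ and $h=|g|$ is minimal. For $0\leq i\leq h$ write
$g=g_if_i$, where $|g_i|=i$ and $|f_i|=h-i$. The commutator of
$b^{g_i}$ and $a^{f_j^{-1}}$ is conjugate to $[b^{g_if_j},a]$, and
$|g_if_j|<h$ if $i<j$. So the pairs $(b^{g_i},a^{f_i^{-1}})$ form a
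ladder of size $h+1$ in $B_{\ell+2h}$. By (i) and \eqref{bootstrap},
$h\leq\rho$ for a small integer $\rho$ that does not depend on $a$.

Now select pairs $(u_i,a_i)$ for as long as possible, subject to the
following rule. The element $a_i\in B_\ell\setminus C(X;N)$ commutes
modulo $N$ with $u_1,\ldots,u_{i-1}$, and $u_i\in X^{B_\rho}$ does not
commute modulo $N$ with $a_i$. We have just seen that $u_i$ exists
whenever $a_i$ does. The pairs form a ladder in $B_{\ell+2\rho}$, so the
process stops after a small number of steps. The $u_i$ then form a test
set.

\medskip

\emph{Step 2: moving a ladder into a stabilizer.} Assume (ii) for
$0,\ldots,k-1$, and let $N_i$, $X_i$ be as in the definition of $N$. It
suffices to prove (i) for large $\ell$, because a bound for one value of
$\ell$ applies to all smaller values. Let $(a_i,b_i)$, $1\leq i\leq h$,
be a ladder in $B_\ell$ modulo $N$. We may assume that $h\leq\ell$, since
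a longer ladder can be truncated and our bound will be less than $\ell$.

Put $\ell_i=8\cdot3^{k-i}\ell^2$ for $0\leq i\leq k$. For $i\geq1$ let
$U_i$ be a test set for $N_i=C(X_i;N_{i-1})$ on $B_{\ell_i}$. Then
$|U_i|$ is small, and $U_i\subseteq X_i^G\cap B_{3\ell}$ as $\ell$ is
large. Define
\[
W_0=\{1\},\qquad W_i=(\{1\}\cup U_i)W_{i-1},\qquad W=W_k .
\]
So $|W|$ is small and $W\subseteq B_{3k\ell}$. For
$\epsilon\in\{0,1\}^h$ put
\[
a(\epsilon)=a_1^{\epsilon_1}a_2^{\epsilon_2}\cdots a_h^{\epsilon_h},
\qquad
b(\epsilon)=b_h^{\epsilon_h}\cdots b_2^{\epsilon_2}b_1^{\epsilon_1}.
\]
Take $V$ from Proposition~\ref{model}. For $\omega\in V$ let
$\xi=(\omega w^{-1})_{w\in W}\in\Omega^W$. If $\omega$ and $\epsilon$
are uniformly random, then the probability that $\xi a(\epsilon)$ or
$\xi b(\epsilon)$ lies outside $V^W$ is at most
$2|W|(3k\ell+\ell^2)\ell^{-4}\leq1/2$. Fix $\omega$ such that both lie
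in $V^W$ for at least half of all $\epsilon$. The stabilizer of $\xi$ is
\[
J=\{g\in G: g^w\in G_\omega\text{ for all }w\in W\}.
\]

We count subproducts, in the manner of Milnor \cite{Milnor}. Call an
index $i$ \emph{$a$-bad} if $J$ contains no element
$\alpha a_i\tilde\alpha^{-1}$ where $\alpha,\tilde\alpha$ are
subproducts of $a_1\cdots a_{i-1}$. Suppose that
$\epsilon\neq\epsilon'$ differ only at $a$-bad indices. Considering the
last index at which they differ, we see that
$a(\epsilon)a(\epsilon')^{-1}\notin J$; that is,
$\xi a(\epsilon)\neq\xi a(\epsilon')$. The coordinates of $\epsilon$ at
the remaining indices can be fixed so that $\xi a(\epsilon)\in V^W$ for
at least half of the choices at the $a$-bad indices. Hence there are at
most
\[
1+\log|V^W|\leq1+\kappa|W|\log\ell
\]
$a$-bad indices. The same bound holds for the \emph{$b$-bad} indices,
namely those $i$ for which $J$ contains no element
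$\beta b_i\tilde\beta^{-1}$ where $\beta,\tilde\beta$ are subproducts of
$b_h\cdots b_{i+1}$.

For each $i$ that is bad in neither sense, choose such elements
$a_i'=\alpha a_i\tilde\alpha^{-1}$ and $b_i'=\beta b_i\tilde\beta^{-1}$
of $J$. They lie in $B_{2\ell^2}$. If $i<j$ then $\gp{a_1,\ldots,a_i}$
and $\gp{b_j,\ldots,b_h}$ commute modulo $N$, so $[a_i',b_j']\in N$.
Modulo $N$, the elements $\alpha,\tilde\alpha$ commute with $b_i'$, and
$\beta,\tilde\beta$ commute with $a_i$. Thus $[a_i',b_i']\in N$ would
imply $[a_i,b_i']\in N$, and then $[a_i,b_i]\in N$. So the pairs
$(a_i',b_i')$ form a ladder in $J\cap B_{2\ell^2}$ modulo $N$. It
remains to show that this ladder has small size.

\medskip

\emph{Step 3: passage to the Lie algebra.} Let
\[
J_i=\{g\in G:g^w\in G_\omega\text{ for all }w\in W_i\},
\]
so that $J_k=J$. Fix an embedding of $G_\omega$ in $\cU$, and embed
$J_i$ in $\cU^{W_i}$ by $g\mapsto(g^w)_{w\in W_i}$. If $i\geq1$,
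$u\in\{1\}\cup U_i$, and $g\in J_i$, then $g^u\in J_{i-1}$. The
coordinate map $\pi_u:v\mapsto(v_{uw})_{w\in W_{i-1}}$ sends
$\Log g\in L(J_i)$ to $\Log g^u\in L(J_{i-1})$, so it maps $L(J_i)$ into
$L(J_{i-1})$.

Put $\fa_0=0$. Let $\fa_i$ be the largest ideal of $L(J_i)$ on which
$\pi_u\equiv\pi_1$ modulo $\fa_{i-1}$ for all $u\in U_i$. By
Lemma~\ref{equalizer}, $\fa_i$ has order $i$. We claim that the groups
$A_i=J_i(\fa_i)$ satisfy
\begin{equation}\label{sandwich}
N_i\cap J_i\leq A_i\qquad\text{and}\qquad A_i\cap B_{\ell_i}\subseteq N_i .
\end{equation}
This is clear for $i=0$. Let $i\geq1$, and assume it for $i-1$.

If $g\in N_i\cap J_i$ and $u\in U_i$, then
$g^{-1}g^u\in N_{i-1}\cap J_{i-1}\leq A_{i-1}$. By Lemma~\ref{lie} (ii),
$\pi_u\equiv\pi_1$ modulo $\fa_{i-1}$ on $L(N_i\cap J_i)$. The latter is
an ideal of $L(J_i)$, so it lies in $\fa_i$. This gives the first
inclusion. If $g\in A_i\cap B_{\ell_i}$ and $u\in U_i$, then
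$[g,u]=g^{-1}g^u\in A_{i-1}$ by Lemma~\ref{lie} (ii), and
$|[g,u]|\leq2\ell_i+6\ell\leq\ell_{i-1}$. So $[g,u]\in N_{i-1}$. Since
$U_i$ is a test set, $g\in N_i$. This proves \eqref{sandwich}.

The commutators $[a_i',b_j']$ lie in $J\cap B_{\ell_k}$, where
membership of $N$ and of $A_k$ coincide by \eqref{sandwich}. So the
pairs $(a_i',b_i')$ form a ladder in $J$ modulo $A_k$. By
Lemma~\ref{localladder},
\[
h\leq2+2\kappa|W|\log\ell+n|W|\binom{n+k+1}{n},
\]
which is small.
\end{proof}

\begin{remark}
Theorem~\ref{chain} makes no solvability assumption. The case $k=0$
shows, for example, that $H\wr\Z$ has no faithful birational action in
characteristic zero if $H$ is non-abelian: the translates of a
non-commuting pair give ladders of linear size.
\end{remark}

\subsection{Testing derived length}

For $Y\subseteq G$ define $\delta_0(Y)=Y$ and
\[
\delta_m(Y)=\{[a,b]: a,b\in\delta_{m-1}(Y)\}.
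\]
Then $\delta_m(B_r)\subseteq B_{4^mr}$. The set $\delta_m(X^G)$ is
closed under conjugation, and generates the $m$th derived subgroup
$\gp{X^G}^{(m)}$.

\begin{theorem}\label{short}
For all $k,m\geq0$ there is a computable integer $c(k,m)\geq 1$ with the
following property. Let $N$ be a $(k,\ell)$-centralizer,
$X\subseteq B_\ell$, and $\rho=(\log\ell)^{c(k,m)}$. Then
$\gp{X^G}^{(m)}\leq N$ if and only if $\delta_m(X^{B_\rho})\subseteq N$.
\end{theorem}

\begin{proof}
We use induction on $m$, for all $k$ and $\ell$ at once. The case $m=0$
holds because $N$ is normal. Suppose that $m\geq1$ and
$\gp{X^G}^{(m)}\not\leq N$. Let $r$ be the least integer such that
$\delta_m(X^{B_r})\not\subseteq N$; we must show that $r$ is small.
Choose $a,b\in\delta_{m-1}(X^{B_r})$ with $[a,b]\notin N$, and put
\[
\ell'=4^m(\ell+2r),\qquad \sigma=(\log\ell')^{c(k+1,m-1)} .
\]
We claim that $r\leq\sigma+(\log\ell')^{c_k}$. By \eqref{bootstrap},
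this suffices.

We may assume that $\sigma<r$. So $a$, $b$, and all elements of
$\delta_{m-1}(X^{B_\sigma})$ lie in $B_{\ell'}$. The
$(k+1,\ell')$-centralizer $C(\{b\};N)$ does not contain
$a\in\gp{X^G}^{(m-1)}$. By induction, it omits some
$a'\in\delta_{m-1}(X^{B_\sigma})$. By \eqref{symmetry}, the
$(k+1,\ell')$-centralizer $C(\{a'\};N)$ does not contain $b$. By
induction again, it omits some $b'\in\delta_{m-1}(X^{B_\sigma})$. Now
Theorem~\ref{chain} (ii) gives $g$ of length at most
$(\log\ell')^{c_k}$ such that $[b',(a')^g]\notin N$. This commutator
lies in $\delta_m(X^{B_{\sigma+|g|}})$, and the claim follows from the
minimality of $r$.
\end{proof}

Taking $k=0$, $\ell=4$, and $X=S$ proves that the following procedure is
correct.

\bigskip

${\tt HasDerivedLengthAtMost}(S,m)$

\medskip

Input: a finite set $S=S^{-1}\subseteq\Aut(\F)$ and an integer $m\geq0$.

Output: ${\tt true}$ if $\gp{S}^{(m)}=1$, and ${\tt false}$ otherwise.

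\medskip

\begin{enumerate}
\item $\rho:=2^{c(0,m)}$.
\item Compute the finite set $\delta_m(S^{B_\rho})$ of automorphisms of
$\F$.
\item Return ${\tt true}$ if each of them is the identity; else return
${\tt false}$.
\end{enumerate}

\section{Testing solvability}\label{Solvability}

We next compute one value of $m$ that suffices to test solvability.

\subsection{Preliminaries}

Corollary~\ref{twon} controls the congruence subgroups of a
solvable-by-finite group. We need to turn this into information about
normal subgroups.

Given $\ell$, take $V\subseteq\Omega$ from Proposition~\ref{model}. For
$Y\in\Omega^t$ let $G_Y$ be the stabilizer of $Y$, and put
\[
D_m(Y,r)=\delta_m(G_Y\cap B_r).
\]
Say that $Z\subseteq G$ is \emph{$(m,r,t)$-absorbing} if
$D_m(Y,r)\subseteq Z$ with probability at least $1/2$ for $Y$ uniform in
$V^t$. The set $D_m(Y,r)$ can only shrink when points are appended to
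$Y$. So if $t$ is replaced by $jt$, then the probability becomes at
least $1-2^{-j}$.

\begin{lemma}\label{core}
Fix $k,m,e\geq0$, and let $\ell$ be large. Suppose that $N$ is an
$(m,r,t)$-absorbing $(k,\ell)$-centralizer, where $r\leq4^{-m}\ell$ and
$t\leq(\log\ell)^e$. Then there are small $\sigma$ and $t'$, and a
$(0,r-\sigma,t')$-absorbing set $X\subseteq B_r$, such that
$\gp{X^G}^{(m)}\leq N$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $k$ and $e$ at once. If $m=0$ then take
$X=N\cap B_r$. Let $m\geq1$, $\lambda=(\log\ell)^{c_k}$, and
$\eta=1/(6\lambda)$. After multiplying $t$ by a small integer, we may
assume that $D_m(Y,r)\subseteq N$ with probability at least $1-\eta$.
In this proof, commutation is always modulo $N$.

Let $Y,Y_1,Y_2,\ldots$ be independent and uniform in $V^t$, and put
\[
P_j=D_{m-1}((Y_1,\ldots,Y_j),r)\subseteq B_\ell .
\]
For $j\geq1$, let $E_j$ be the event that $D_m(Y_{j+1},r)\subseteq N$
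but some $a_j\in D_{m-1}(Y_{j+1},r)$ fails to commute with some
$b_j\in P_j$. If $E_i$ and $E_j$ occur and $i<j$, then $a_i$ and $b_j$
both lie in $D_{m-1}(Y_{i+1},r)$, so they commute. Thus the events that
occur yield a ladder in $B_\ell$, and there are at most $\lambda$ of
them. Consequently $\Pr(E_j)\leq\eta^2$ for some
$j\leq\lceil\lambda\eta^{-2}\rceil$. Fix this $j$, and define
\[
Z=\{a\in B_\ell : a\text{ centralizes }D_{m-1}(Y,r)\text{ with
probability at least }1-2\eta\}.
\]
By Markov's inequality, $\Pr(E_j\mid Y_1,\ldots,Y_j)\leq\eta$ with
probability at least $1-\eta$. When this holds, $P_j\subseteq Z$. Hence
\begin{equation}\label{absorbs}
Z\text{ is $(m-1,r,jt)$-absorbing.}
\end{equation}

Let $N'=C(Z;N)$, and let $U\subseteq Z^{B_\lambda}$ be a test set for
$N'$ on $B_\ell$. Consider $u=a^g\in U$, where $a\in Z$ and
$|g|\leq\lambda$. Since
$D_{m-1}(Yg,r-2\lambda)\subseteq D_{m-1}(Y,r)^g$, the element $u$
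centralizes $D_{m-1}(Yg,r-2\lambda)$ with probability at least
$1-2\eta$. By Proposition~\ref{model} (ii), the distributions of $Y$ and
$Yg$ are at total variation distance at most
$t\lambda\ell^{-4}\leq\eta$. So $u$ centralizes $D_{m-1}(Y,r-2\lambda)$
with probability at least $1-3\eta$. As $3\eta|U|\leq1/2$, the
$(k+1,\ell)$-centralizer $N'$ is $(m-1,r-2\lambda,t)$-absorbing. By
induction there is a $(0,r-\sigma_1,t_1)$-absorbing set
$X_1\subseteq B_r$, with $\sigma_1,t_1$ small, such that
$\gp{X_1^G}^{(m-1)}\leq N'$.

Put $\rho=(\log\ell)^{c(k,m)}$ and $Z_1=\delta_{m-1}(X_1^{B_\rho})$. As
$\ell$ is large, $Z_1\subseteq B_\ell$. So $N''=C(Z_1;N)$ is a
$(k+1,\ell)$-centralizer. Since $Z_1\subseteq N'$, we have
$Z\subseteq N''$ by \eqref{symmetry}. By \eqref{absorbs} and induction,
there is a $(0,r-\sigma_2,t_2)$-absorbing set $X_2\subseteq B_r$, with
$\sigma_2,t_2$ small, such that $\gp{X_2^G}^{(m-1)}\leq N''$.

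The set $X=X_1\cap X_2$ is
$(0,r-\sigma_1-\sigma_2,2t_1+2t_2)$-absorbing. Also
$\delta_{m-1}(X^{B_\rho})\subseteq Z_1\cap N''$, so
$\delta_m(X^{B_\rho})\subseteq N$. By Theorem~\ref{short},
$\gp{X^G}^{(m)}\leq N$.
\end{proof}

\begin{corollary}\label{growth}
There is a computable integer $c$ with the following property. If $G$ is
solvable-by-finite, then for each integer $r\geq4$ there is
$M_r\unlhd G$ of derived length at most $2n$ such that the image of
$B_r$ in $G/M_r$ has at most $\gamma(r):=2^{\lceil\log r\rceil^c}$
elements.
\end{corollary}

\begin{proof}
By enlarging $c$, we may take $M_r=1$ for $r$ below any computable
bound. So assume that $\ell=4^{2n+1}r$ is large. By
Corollary~\ref{twon}, the trivial subgroup is $(2n,4r,1)$-absorbing.
Lemma~\ref{core} then gives a normal subgroup $M_r$ of derived length at
most $2n$ that is $(0,2r,t)$-absorbing, where $t$ is small.

Let $K\subseteq B_r$ represent the cosets of $M_r$ that meet $B_r$. For
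$g\in K$ and $Y$ uniform in $V^t$, the probability that $Yg\notin V^t$
is at most $tr\ell^{-4}\leq1/8$. So there exists $Y$ such that
$G_Y\cap B_{2r}\subseteq M_r$, and $Yg\in V^t$ for at least half of the
$g\in K$. These tuples are distinct, because $Yg=Yg'$ implies that
$g'g^{-1}\in G_Y\cap B_{2r}$. Hence $|K|\leq2|V|^t\leq2\ell^{\kappa t}$.
\end{proof}

We use two facts about growth. A finitely generated group of
subexponential growth has finitely generated commutator subgroup
\cite[Theorem 5.1]{Mann}. A finitely generated residually solvable group
whose ball of radius $r$ has $\exp(o(r^{1/6}))$ elements is
nilpotent-by-finite, by a theorem of Wilson \cite{Wilson}. The next
lemma makes them effective.

\begin{lemma}\label{effective}
From $|S|$ and $c$ one can compute $r_0\geq 4$ and $j_0$ with the
following property. If $Q$ is a solvable quotient of $G$ in which the
image of $B_r$ has at most $\gamma(r)$ elements for $4\leq r\leq r_0$,
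then $Q$ has derived length at most $j_0$.
\end{lemma}

\begin{proof}
Let $F$ be the free group on the set $S$, and let $F_r$ be its ball of
radius $r$. A \emph{node of level $r\geq 4$} is an equivalence relation
$\sim$ on $F_r$ such that at most $\gamma(i)$ classes meet $F_i$, for
$4\leq i\leq r$. Each level is finite and can be listed. Under
restriction, the nodes form a forest. To a node we attach the finitely
presented quotient of $F$ with relations $u=v$ for all $u\sim v$.

A \emph{witness of depth $j$} for a quotient $P$ of $F$ is a sequence of
finite subsets $S_0=S,S_1,\ldots,S_j$ of $F$ such that, in $P$,
\[
\gp{S_i}\unlhd P\ \ (i\leq j),\qquad
\delta_1(S_i)\subseteq\gp{S_{i+1}}\ \ (i<j),\qquad
S_j\subseteq\gp{S_j}' .
\]
Then $P^{(j)}$ lies in the perfect group $\gp{S_j}$, so every solvable
quotient of $P$ has derived length at most $j$. A witness is certified
by finitely many relations of $P$. It therefore passes to quotients. If
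$P$ is finitely presented and has a witness, then we can find one by
enumerating relations.

We claim that at some level every node has a witness. Otherwise
K\"onig's lemma gives an infinite branch of nodes with no witness. The
quotient $P$ of $F$ defined by all relations along this branch has no
witness, and its growth function is at most $\gamma$ for $r\geq4$. By
the facts quoted above, each $P^{(i)}$ is finitely generated, and
$P/\bigcap_iP^{(i)}$ is nilpotent-by-finite. The solvable quotients of a
nilpotent-by-finite group have bounded derived length, so
$P^{(j)}=P^{(j+1)}$ for some $j$. Generating sets of
$P^{(1)},\ldots,P^{(j)}$ now provide a witness, which is a
contradiction.

Search for witnesses at all nodes in parallel, until every node of some
level $r_0$ has one. Let $j_0$ be the greatest depth of these witnesses.
Equality in $Q$ defines a node of level $r_0$, and $Q$ is a quotient of
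the group attached to it.
\end{proof}

\subsection{Testing solvability}

\begin{theorem}\label{dlbound}
There is a computable integer $m_0$ such that if $G$ is solvable, then
its derived length is at most $m_0$.
\end{theorem}

\begin{proof}
With the notation of Corollary~\ref{growth} and Lemma~\ref{effective},
put $m_0=j_0+2nr_0$. If $G$ is solvable then the normal subgroup
$M=M_4M_5\cdots M_{r_0}$ has derived length at most $2nr_0$, and $G/M$
has derived length at most $j_0$.
\end{proof}

The computation of $m_0$ terminates whether or not $G$ is solvable. So
we have the following algorithm.

\bigskip

${\tt IsSolvable}(S)$

\medskip

Input: a finite set $S=S^{-1}\subseteq\Aut(\F)$.

Output: ${\tt true}$ and the derived length of $\gp{S}$ if this group is
solvable; ${\tt false}$ otherwise.

\medskip

\begin{enumerate}
\item Compute $m_0$ as in Theorem~\ref{dlbound}.
\item For $m=0,1,\ldots,m_0$: if ${\tt HasDerivedLengthAtMost}(S,m)$
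then return ${\tt true}$ and $m$.
\item Return ${\tt false}$.
\end{enumerate}

\section{Testing virtual solvability}\label{Virtual}

\subsection{Preliminaries}

For a finite group $Q$, let $\diam Q$ be the largest diameter of a
connected undirected Cayley graph of $Q$. The following lemma collects
known estimates; see \cite{EMST} for a systematic treatment of diameters
of arbitrary finite groups. We give the deduction because we need
computable constants.

\begin{lemma}\label{diameter}
Given a rational $\epsilon>0$, one can compute $C$ such that
$\diam Q\leq C|Q|^\epsilon$ for every finite group $Q$ with no
non-trivial abelian normal subgroup.
\end{lemma}

\begin{proof}
In this proof, a quantity is \emph{negligible in $Q$} if for each
rational $\epsilon>0$ it is at most $C|Q|^\epsilon$, with $C$ computable
from $\epsilon$. All implied constants are absolute.

First let $T$ be non-abelian simple; we use the classification of finite
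simple groups. A permutation group of degree $k$ has diameter at most
$\exp(O(\sqrt{k\log k}))$ \cite{BS}, which deals with alternating
groups. Suppose that $T$ is of Lie type, of rank $r$ over $\GF(q)$. For
$r\geq2$ we have $\diam T\leq q^{O(r(\log r)^2)}$ \cite{HMPQ}, while
$r^2\log q=O(\log|T|)$. So $\diam T\leq|T|^\epsilon$ once $r$ exceeds a
bound computable from $\epsilon$. For each smaller rank,
$\diam T\leq(\log|T|)^{b(r)}$ by the product theorem of Pyber and
Szab\'o, whose constants are explicitly computable from $r$
\cite[Section 1]{PS}. Thus $\diam T$ is negligible in $T$. The
classification also shows that $\Out T$ is solvable of derived length at
most $3$, and that $|\Out T|=O(\log|T|)$.

Now let $Q_0=T_1\times\cdots\times T_k$ be the socle of $Q$, where the
$T_i$ are non-abelian simple. So $k\leq\log|Q|$. Let $Q_1$ be the kernel
of the action of $Q$ on $\{T_1,\ldots,T_k\}$. Then
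$Q/Q_1\leq\mathrm{Sym}(k)$ and $Q_1/Q_0\leq\prod_i\Out T_i$. By
Schreier's lemma, the function $2\diam+1$ is submultiplicative in group
extensions. It therefore suffices to show that each of $Q/Q_1$, $Q_0$,
and the three derived factors of $Q_1/Q_0$ has diameter negligible in
$Q$.

For $Q/Q_1$, use the bound on permutation groups. For $Q_0$, we have
$\diam Q_0=O(k^3\max_i(\diam T_i)^2)$ by \cite[Lemma 5.4]{BS}. A derived
factor of $Q_1/Q_0$ is abelian of exponent at most $E$, the product of
the $|\Out T|$ over the distinct isomorphism types $T$ of the $T_i$. Any
generating set of this factor has a generating subset of size at most
$\log|Q|$, so its diameter is at most $E\log|Q|$. Finally, $E$ is
negligible in $Q$, because $|\Out T|\leq|T|^\epsilon$ for all $T$
outside a finite list computable from $\epsilon$.
\end{proof}

\begin{theorem}\label{indexbound}
There is a computable integer $i_0$ such that if $G$ is
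solvable-by-finite, then its solvable radical has index at most $i_0$.
\end{theorem}

\begin{proof}
Let $Q$ be the quotient of $G$ by its solvable radical. It is finite,
and has no non-trivial abelian normal subgroup. Assume that $Q\neq1$,
put $\ell=4\diam Q$, and take $V$ from Proposition~\ref{model}. Choose a
transversal for the radical inside $B_\ell$. By
Proposition~\ref{model} (ii), there is $\omega\in V$ such that
$\omega g\in V$ for at least half of the elements $g$ of the
transversal. If $H$ is the image of $G_\omega$ in $Q$, then at most
$|H|$ of these elements send $\omega$ to any given point. So
$|Q:H|\leq2|V|\leq\ell^{\kappa+1}$. By Corollary~\ref{twon}, $H$ has
derived length at most $2n$.

A theorem of Zenkov \cite[Theorem 2.18]{Isaacs} states that if $A$, $B$
are abelian subgroups of a finite group, then some intersection
$A\cap B^g$ lies in the Fitting subgroup. The Fitting subgroup of $Q$ is
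trivial. So if $K\leq Q$ has derived length $j\geq1$, then taking
$A=B=K^{(j-1)}$ gives a subgroup $K\cap K^g$ of derived length less than
$j$ and index at most $|Q:K|^2$. Starting at $H$, we reach the trivial
subgroup in at most $2n$ steps. Hence
\[
|Q|\leq|Q:H|^{4^n}\leq(4\diam Q)^{b},\qquad\text{where } b=(\kappa+1)4^n.
\]
Lemma~\ref{diameter} with $\epsilon=1/(2b)$ now gives
$|Q|\leq(4C)^{2b}$.
\end{proof}

\subsection{Testing virtual solvability}

The preceding bound reduces virtual solvability to finitely many
solvability tests.

\bigskip

${\tt IsSolvableByFinite}(S)$

\medskip

Input: a finite set $S=S^{-1}\subseteq\Aut(\F)$.

Output: ${\tt false}$ if $G=\gp{S}$ is not solvable-by-finite; otherwise
${\tt true}$, with generators, the index, and the derived length of the
solvable radical of $G$.

\medskip

\begin{enumerate}
\item Compute $i_0$ as in Theorem~\ref{indexbound}.
\item List the normal subgroups $K$ of index at most $i_0$ in the free
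group $F$ on $S$, in order of increasing index.
\item For each $K$ in turn, evaluate Schreier generators of $K$ and
their inverses in $G$, to obtain $S_K\subseteq\Aut(\F)$. If
${\tt IsSolvable}(S_K)$ returns ${\tt true}$ and $m$, then return
${\tt true}$, $S_K$, $|F:K|$, and $m$.
\item Return ${\tt false}$.
\end{enumerate}

\medskip

\begin{proof}[Proof of Theorem~\ref{main}]
Every step terminates. Each $\gp{S_K}$ is a normal subgroup of finite
index in $G$, so a report of ${\tt true}$ is correct. Conversely,
suppose that $G$ is solvable-by-finite, and let $K_0$ be the preimage in
$F$ of its solvable radical. By Theorem~\ref{indexbound}, $K_0$ is
listed in step (2). A listed subgroup $K$ has solvable image in $G$ if
and only if $K\leq K_0$. So $K_0$ is the first subgroup to pass the test
in step (3), and the output is as stated.
\end{proof}

\section{Scope of the algorithms}

Theorem~\ref{main} is a decidability result, uniform in the field and
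its transcendence degree. We claim no bound on running time, and the
procedures are not practical as they stand. The classification of finite
simple groups enters only through Lemma~\ref{diameter}, which is not
used by ${\tt HasDerivedLengthAtMost}$ or ${\tt IsSolvable}$.

We neither use nor prove the Tits alternative for birational groups. A
report of ${\tt false}$ asserts that $G$ is not solvable-by-finite, and
implies the existence of a non-abelian free subgroup wherever the
alternative holds. Characteristic zero is needed for the logarithms in
Section~\ref{Congruence}. We do not treat positive characteristic, nor
the birational versions of the tests in \cite{DFO} for
nilpotent-by-finite, abelian-by-finite, and central-by-finite groups.

\end{document}
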